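\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\frakD}{\mathfrak{D}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\bfPsi}{\boldsymbol{\Psi}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Pentagon relation by adjoint action]{Pentagon relation for quantum dilogarithm elements by adjoint action on one vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nakanishi's pentagon relation in the structure group of a quantum cluster scattering diagram (QCSD). After one factor is moved across, both sides send a single basis vector of the Lie algebra to the same sum of three basis vectors, and this forces them to be equal. The only series identity involved is $\exp\log(1+x)=1+x$. We also derive Nakanishi's nonpositivity theorem for QCSDs, in any rank, from one commutator.
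\end{abstract}

\maketitle

\section{Introduction}

The \emph{cluster scattering diagrams} of Gross, Hacking, Keel, and Kontsevich \cite{GHKK18} have quantum versions, called \emph{quantum cluster scattering diagrams} (QCSDs) \cite{Man21,DM21}. The walls of a QCSD carry elements of a pronilpotent group $G$, the basic ones being the \emph{quantum dilogarithm elements} $\Psi_{a,b}[n]$. The main theorem of Nakanishi's paper \cite[Theorem 2.7]{Nak22} is the \emph{pentagon relation} for these elements. He applied it to show that a large class of nonskew-symmetric QCSDs are not positive \cite[Theorem 5.10, Corollary 5.12]{Nak22}.

Several routes to the pentagon relation are known. In \cite{Nak22}, the group acts on a quantum torus, and the two sides are compared on two generators by a calculation with noncommutative fractions. One can also embed $G$ in a completed quantum torus, where the relation becomes the pentagon identity of Faddeev and Kashaev \cite{FK94}. The shortest proof of that identity known to us \cite{FV93,FK94}, presented in \cite[\S\S1--2]{Vol11}, rests on Sch\"utzenberger's addition formula \cite{Sch53}. The work closest in setting to ours is that of Hu, Schrader, and Zaslow \cite{HSZ23}. They proved a pentagon relation in the skein algebra of the torus, which is defined by the same Lie bracket up to normalization \cite{MS17}. More general relations are proved in \cite{GM19,Hu24,Nkm24}.

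In this note we prove the pentagon relation (Theorem \ref{thm:pent}) using only the adjoint action of $G$ on its own Lie algebra. The point is to write the relation $g_2g_1=g_1g_{12}g_2$ as $g_1^{-1}g_2g_1=g_{12}g_2$. This has two effects. First, both sides now lie in a subgroup whose elements are determined by their action on \emph{one} basis vector. Second, the action on that vector is \emph{finite}: at each step a basis vector either stays fixed or gains one extra term. As a result, the proof needs no quantum torus, no fractions in noncommuting variables, no $q$-binomial theorem, and no addition formula. It also applies unchanged at $q=1$. Remark \ref{rem:compare} says which ingredients come from earlier work.

In Section \ref{sec:nonpos} we prove the nonpositivity theorem (Theorem \ref{thm:nonpos}). As in \cite{Nak22}, the obstruction is found in degree 2. We compute it by one commutator, so that neither the pentagon relation nor the fission and fusion formulas of \cite{Nak22} are needed. No result of \cite{Nak22} is assumed in either proof.

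\section{Adjoint action and pentagon relation}
\label{sec:pent}

We recall the setting of \cite[\S2]{Nak22} and then prove the relation.

\subsection{Structure group and quantum dilogarithm elements}

Let $N$ be a lattice with a basis $e_1,\dots,e_r$ and a skew-symmetric bilinear form $\{\cdot,\cdot\}\colon N\times N\to\bbQ$. Fix positive integers $\delta_1,\dots,\delta_r$ such that all $b_{ij}:=\{\delta_ie_i,e_j\}$ are integers, and put $\delta_0=\lcm(\delta_1,\dots,\delta_r)$. Write $N^+$ for the set of nonzero vectors $n=\sum_i a_ie_i$ with all $a_i\in\bbZ_{\ge0}$, and put $\deg n=\sum_i a_i$. For $\alpha\in(1/\delta_0)\bbZ$, put
\begin{align}
[\alpha]_q=\frac{q^{\alpha}-q^{-\alpha}}{q-q^{-1}}\in\bbQ(q^{1/\delta_0}),
\end{align}
where $q$ is an indeterminate. Thus $[-\alpha]_q=-[\alpha]_q$, and $[\alpha]_q\neq0$ for $\alpha\ne0$.

The formal sums $\sum_{n\in N^+}z_nX_n$ with $z_n\in\bbQ(q^{1/\delta_0})$ form a pronilpotent Lie algebra $\widehat\frakg$ under the bracket
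\begin{align}
\label{eq:bracket}
[X_n,X_m]=[\{n,m\}]_q\,X_{n+m}.
\end{align}
The \emph{structure group} is $G=\exp(\widehat\frakg)$, with the Baker--Campbell--Hausdorff product. Like any such group, it acts linearly on $\widehat\frakg$ by the \emph{adjoint action}
\begin{align}
\label{eq:Ad}
(\exp Z)\cdot Y=e^{\ad Z}(Y)=Y+[Z,Y]+\tfrac12[Z,[Z,Y]]+\cdots,
\end{align}
and $g(\exp Y)g^{-1}=\exp(g\cdot Y)$ for $g\in G$.

\begin{defn}[Quantum dilogarithm element {\cite{Nak22}}]
Given $n\in N^+$ and $a,b\in(1/\delta_0)\bbZ$ with $a>0$, put
\begin{align}
\label{eq:Psi}
\Psi_{a,b}[n]=\exp\Biggl(\,\sum_{j=1}^{\infty}\frac{(-1)^{j+1}q^{jb}}{j\,[ja]_q}X_{jn}\Biggr)\in G.
\end{align}
\end{defn}

\subsection{Proof of pentagon relation}

By \eqref{eq:bracket}, the element $\Psi_{a,b}[n]$ fixes $X_n$. We need only one other case of the adjoint action.

\begin{lem}[{cf.~\cite[Lemma 5.5]{HSZ23}}]
\label{lem:two}
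Let $n,m\in N^+$ satisfy $\{n,m\}=\varepsilon a$, where $\varepsilon=\pm1$. Then
\begin{align}
\Psi_{a,b}[n]^{\varepsilon}\cdot X_m=X_m+q^bX_{m+n}.
\end{align}
\end{lem}

\begin{proof}
On the space of formal sums of the $X_{m+kn}$ ($k\ge0$), let $T$ be the shift $X_{m+kn}\mapsto X_{m+(k+1)n}$. Since $\{jn,m+kn\}=\varepsilon ja$, we have $\varepsilon\ad X_{jn}=[ja]_qT^j$ on this space. Hence $\Psi_{a,b}[n]^{\varepsilon}$ acts on it as
\[
\exp\Biggl(\,\sum_{j=1}^{\infty}\frac{(-1)^{j+1}}{j}(q^bT)^j\Biggr)=1+q^bT.
\qedhere
\]
\end{proof}

\begin{thm}[{\cite[Theorem 2.7]{Nak22}}]
\label{thm:pent}
Take $n_1,n_2\in N^+$ and $b_1,b_2\in(1/\delta_0)\bbZ$, and put $c=\{n_2,n_1\}$.

{\upshape(a)} If $c=0$, then $\Psi_{a_1,b_1}[n_1]$ and $\Psi_{a_2,b_2}[n_2]$ commute for all $a_1,a_2\in(1/\delta_0)\bbZ_{>0}$.

{\upshape(b) (Pentagon relation.)} If $c>0$, then
\begin{align}
\label{eq:pent}
\Psi_{c,b_2}[n_2]\,\Psi_{c,b_1}[n_1]
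=\Psi_{c,b_1}[n_1]\,\Psi_{c,b_1+b_2}[n_1+n_2]\,\Psi_{c,b_2}[n_2].
\end{align}
\end{thm}

\begin{proof}
(a) All brackets $[X_{in_1},X_{jn_2}]$ vanish.

(b) Put $g_1=\Psi_{c,b_1}[n_1]$, $g_2=\Psi_{c,b_2}[n_2]$, and $g_{12}=\Psi_{c,b_1+b_2}[n_1+n_2]$. We show that $g_1^{-1}g_2g_1=g_{12}g_2$. We have
\[
\{n_2,n_1\}=\{n_1+n_2,n_1\}=c,\qquad \{n_1,n_1+n_2\}=-c.
\]
Since $g_1$ fixes $X_{n_1}$ and $g_{12}$ fixes $X_{n_1+n_2}$, Lemma \ref{lem:two} gives
\begin{align}
\label{eq:three}
\begin{split}
g_1^{-1}g_2g_1\cdot X_{n_1}
&=g_1^{-1}\cdot(X_{n_1}+q^{b_2}X_{n_1+n_2})\\
&=X_{n_1}+q^{b_2}X_{n_1+n_2}+q^{b_1+b_2}X_{2n_1+n_2}\\
&=g_{12}\cdot(X_{n_1}+q^{b_2}X_{n_1+n_2})
=g_{12}g_2\cdot X_{n_1}.
\end{split}
\end{align}

Let $\frakh$ be the Lie algebra of formal sums of the $X_{in_1+jn_2}$ with $i\ge0$ and $j\ge1$. It is stable under the action of $g_1^{-1}$, so the group $\exp\frakh$ contains $g_1^{-1}g_2g_1$ as well as $g_{12}g_2$. Thus
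\[
(g_{12}g_2)^{-1}(g_1^{-1}g_2g_1)=\exp Z\qquad\text{for some }Z\in\frakh,
\]
and $\exp Z$ fixes $X_{n_1}$ by \eqref{eq:three}. Suppose that $Z\ne0$, and let $zX_n$ be a nonzero term of $Z$ of least degree, say $n=in_1+jn_2$. By \eqref{eq:Ad}, the coefficient of $X_{n+n_1}$ in $(\exp Z)\cdot X_{n_1}$ is $z[jc]_q$, because the iterated brackets have higher degree. This coefficient is nonzero as $j\ge1$, which is a contradiction. Hence $Z=0$.
\end{proof}

\subsection{Relation to other pentagon identities}

The following remarks are not used in the proofs.

\begin{rem}
\label{rem:classical}
Replace $[\alpha]_q$ by $\alpha$ and $q^b$ by $1$ throughout. The same lines then prove the classical pentagon relation of \cite[\S III.1.4]{Nak23},
\[
\Psi[n_2]^{1/c}\,\Psi[n_1]^{1/c}=\Psi[n_1]^{1/c}\,\Psi[n_1+n_2]^{1/c}\,\Psi[n_2]^{1/c},
\]
where $\Psi[n]=\exp(\sum_{j\ge1}(-1)^{j+1}X_{jn}/j^2)$. No limit has to be taken.
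\end{rem}

\begin{rem}
\label{rem:FK}
The Faddeev--Kashaev identity is a consequence of Theorem \ref{thm:pent}. Indeed, $X_n\mapsto y^n/(q-q^{-1})$ is a Lie algebra homomorphism into the completed quantum torus with product $y^ny^m=q^{\{n,m\}}y^{n+m}$. On exponentials, it sends $\Psi_{1,0}[n]$ to $\bfPsi_q(y^n)$, where
\[
\bfPsi_q(x)=\exp\Biggl(\,\sum_{j=1}^{\infty}\frac{(-1)^{j+1}x^j}{j(q^j-q^{-j})}\Biggr).
\]
Take $c=1$, $b_1=b_2=0$, $u=y^{n_1}$, and $v=y^{n_2}$. Then $vu=q^2uv$, and \eqref{eq:pent} becomes $\bfPsi_q(v)\bfPsi_q(u)=\bfPsi_q(u)\bfPsi_q(quv)\bfPsi_q(v)$.
\end{rem}

\begin{rem}
\label{rem:compare}
Lemma \ref{lem:two} is not new. It is the simplest case of the quantum mutation formula of \cite{FG09}, which is also used in \cite{Nak22}. Its form for skein algebras is \cite[Lemma 5.5]{HSZ23}, as quoted in \cite{Hu24}. Looking at a term of least degree is a standard device for scattering diagrams \cite{GHKK18,Nak23}. The idea of characterizing a series by a linear equation also underlies the topological proofs in \cite{Hu24,Nkm24}.

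The algebraic proofs differ in what they need beyond a conjugation formula such as Lemma \ref{lem:two}.
\begin{enumerate}
\item The proof in \cite{Nak22} constructs a representation by algebra automorphisms, invokes its faithfulness, and simplifies noncommutative fractions for both $y^{n_1}$ and $y^{n_2}$. Equation \eqref{eq:three} is a form without denominators of the calculation for $y^{n_1}$, and the calculation for $y^{n_2}$ turns out to be unnecessary. As we recall it, the proof in \cite{HSZ23} also compares adjoint actions on a set of generators; we have not rechecked its details.
\item The route through \cite[\S\S1--2]{Vol11} passes to the quantum torus and identifies $\bfPsi_q$ with the $q$-exponential series. It then derives the addition formula from the $q$-binomial theorem and applies that formula three times. The embedding and the series both have poles at $q=1$.
\item The method of \cite{GM19}, developed for Macdonald operators, groups the factors of a commutator in two ways. It needs, in every degree, a degree bound for each of two conjugations, together with a leading coefficient.
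\end{enumerate}
Here these steps are replaced by \eqref{eq:three} and the fact that $[jc]_q\ne0$. Our contribution is the choice of the rearrangement, the subalgebra $\frakh$, and the single test vector that makes this possible.
\end{rem}

\section{Nonpositivity of QCSDs}
\label{sec:nonpos}

We turn to the application given in \cite[\S5]{Nak22}, keeping the data of Section~\ref{sec:pent}.

\subsection{QCSDs and positive realizations}

The definitions below are those of \cite[\S\S3.1, 5.1]{Nak22}. Put $M_{\bbR}=\mathrm{Hom}(N,\bbR)$, and put $p^*(n)=\{\cdot,n\}\in M_{\bbR}$ for $n\in N$. A \emph{wall} $(\frakd,g)_n$ consists of a primitive vector $n\in N^+$, a closed polyhedral cone $\frakd\subset n^\perp$ of dimension $r-1$, and an element $g=\exp(\sum_{j\ge1}z_jX_{jn})$. It is \emph{incoming} if $p^*(n)\in\frakd$. A \emph{scattering diagram} is a family of walls of which, up to any given degree, only finitely many have a nontrivial element.

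A smooth curve in general position with respect to the walls is called \emph{admissible}. Its \emph{path-ordered product} is the product, from right to left, of the elements $g^{\pm1}$ of the walls it crosses. The exponent is $+1$ when $\langle n,\cdot\rangle$ decreases at the crossing. The diagram is \emph{consistent} if this product depends only on the endpoints. A \emph{QCSD} is a consistent scattering diagram whose incoming walls are exactly
\begin{align}
\label{eq:in}
(e_i^\perp,\Psi_{1/\delta_i,0}[e_i])_{e_i}\qquad(i=1,\dots,r).
\end{align}

For $n\in N^+$, let $\delta(n)$ be the least positive rational number with $\delta(n)n\in\bigoplus_i\bbZ\delta_ie_i$. In particular, $\delta(e_i+e_j)=\lcm(\delta_i,\delta_j)$ for $i\ne j$.

\begin{defn}
A \emph{positive realization} is a QCSD all of whose wall elements are of the form $\Psi_{1/\delta(n),b}[n]^k$ with $n\in N^+$, $b\in(1/\delta_0)\bbZ$, and $k\in\bbZ_{>0}$. A QCSD is \emph{positive} if it has the same path-ordered products as some positive realization.
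\end{defn}

\subsection{Obstruction in degree 2}

\begin{thm}[{\cite[Theorem 5.10, Corollary 5.12]{Nak22}}]
\label{thm:nonpos}
Suppose that $b_{ij}\ne0$, $\delta_i\nmid\delta_j$, and $\delta_j\nmid\delta_i$ for some $i$ and $j$. Then no QCSD for these data is positive.
\end{thm}

\begin{proof}
Renumber the basis so that $\{i,j\}=\{1,2\}$ and $c:=\{e_2,e_1\}>0$. Put $n=e_1+e_2$ and $\delta=\lcm(\delta_1,\delta_2)$. Suppose that a positive realization $\frakD$ exists.

The formal sums of the $X_m$ with $m\notin\{e_1,e_2,n\}$ form an ideal of $\widehat\frakg$, and we work modulo this ideal. Then $X_n$ is central and $[X_{e_2},X_{e_1}]=[c]_qX_n$. Only finitely many walls of $\frakD$ remain nontrivial, and their normal vectors are $e_1$, $e_2$, or $n$.

Project $M_{\bbR}$ to the plane by $\xi\mapsto(\langle e_1,\xi\rangle,\langle e_2,\xi\rangle)$. The points $p^*(e_1)$, $p^*(n)$, $p^*(e_2)$ go to $(0,c)$, $(-c,c)$, $(-c,0)$. Take two admissible curves with common endpoints whose projections run from the first quadrant to the third, each curve crossing each of $e_1^\perp$, $n^\perp$, $e_2^\perp$ once. Let the first curve pass through the second quadrant and the other through the fourth. Since the remaining walls are closed and finite in number, we can place the crossings of the first curve so near $p^*(e_1)$, $p^*(n)$, $p^*(e_2)$ that it meets only the incoming ones. By \eqref{eq:in}, consistency reads
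\[
\exp\biggl(\frac{X_{e_2}}{[1/\delta_2]_q}\biggr)\exp\biggl(\frac{X_{e_1}}{[1/\delta_1]_q}\biggr)
=\exp(\beta_1X_{e_1})\exp(\beta X_n)\exp(\beta_2X_{e_2}),
\]
where the factors on the right come from the three crossings of the second curve. Degree 1 gives $\beta_i=1/[1/\delta_i]_q$, and then degree 2 gives $\beta=\beta_1\beta_2[c]_q$.

By positivity and \eqref{eq:Psi}, $\beta$ is a finite sum of terms $kq^b/[1/\delta]_q$ with $k>0$. Therefore
\begin{align}
\label{eq:P}
P:=\frac{[1/\delta]_q\,[c]_q}{[1/\delta_1]_q\,[1/\delta_2]_q}\in\bbZ_{\ge0}[q^{\pm1/\delta_0}].
\end{align}
On the other hand, $\delta/\delta_1$ and $\delta/\delta_2$ are integers at least $2$ by hypothesis, and so is $c\delta=|b_{12}|\,\delta/\delta_1$. With $t=q^{2/\delta}$ and $s=1/\delta_1+1/\delta_2-1/\delta-c$, we obtain
\[
P=q^{s}\,\frac{(1-t)(1-t^{c\delta})}{(1-t^{\delta/\delta_1})(1-t^{\delta/\delta_2})}
=q^{s}\bigl(1-t+O(t^2)\bigr).
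\]
The negative coefficient contradicts \eqref{eq:P}.
\end{proof}

\begin{ex}
For $(\delta_1,\delta_2)=(2,3)$ and $c=1$, we get $P=q^{-1/3}-1+q^{1/3}$. Its three terms correspond to the three factors of degree 2 found in \cite[\S5.2]{Nak22}.
\end{ex}

\begin{rem}
The divisibility condition goes back to a conjecture of Lee, Li, Rupel, and Zelevinsky \cite{LLRZ14}, that rank 2 quantum greedy elements are positive when $\delta_1\mid\delta_2$ or $\delta_2\mid\delta_1$. A proof of that conjecture is given in the recent preprint \cite{Tan26}. We do not treat the converse of Theorem \ref{thm:nonpos} here.
\end{rem}

\end{document}
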